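\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\UC}{\mathcal{C}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dS}{\dot S}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Horospheres in the universal curve over Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the closure of every Teichm\"uller horosphere in the universal curve. Apart from one explicit family of exceptions, a horosphere is dense exactly when the rays towards its centre are not quasi-minimising, and this happens exactly when its foliation vanishes on forgetting the marked point. This answers a question of Kahn and Park. We also classify the orbit closures of indecomposable measured foliations under the point-pushing group. Finally, we establish Eberlein's density criterion for every infinite normal subgroup of the pure mapping class group.
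\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type and negative Euler characteristic, and let $\dS$ be obtained from it by removing a point $x$. Filling in $x$ defines a map $\pi:\T(\dS)\to\T(S)$ of Teichm\"uller spaces. The point-pushing group $\Pi\cong\pi_1(S,x)$ preserves the fibres of $\pi$, and the quotient $\UC:=\T(\dS)/\Pi$ is the \emph{universal curve} over $\T(S)$. We give it the quotient of the Teichm\"uller metric. Each non-zero measured foliation $F$ on $\dS$ is the centre of a family of \emph{horospheres}
\[
\Hor(F,r):=\{y\in\T(\dS)\mid \Ext_y(F)=r\},\qquad r>0,
\]
where $\Ext$ denotes extremal length. Our subject is the way these horospheres lie in $\UC$.

Kahn and Park~\cite{KP} have shown how to forget the puncture $x$ of a measured foliation $F$, obtaining a measured foliation $\Phi(F)$ on $S$, which is often zero. Call a path $c$ in a metric space \emph{quasi-minimising} if $d(c(0),c(t))-t$ is bounded below. They ask in~\cite[Question~1]{KP} how the four conditions in the next theorem are related. We say that $F$ is \emph{exceptional} if it is a weighted curve bounding a disk that contains $x$ and exactly one other puncture. There are no such foliations when $S$ is closed.

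\begin{theorem}\label{thm:main}
Let $R$ be a Teichm\"uller ray in $\T(\dS)$ with vertical foliation $F$, and let $r>0$. If $F$ is not exceptional, then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\Phi(F)\neq0$;
\item $\pi\circ R$ is quasi-minimising in $\T(S)$;
\item the image of $R$ in $\UC$ is quasi-minimising;
\item the image of $\Hor(F,r)$ in $\UC$ is not dense.
\end{enumerate}
If $F$ is exceptional, then {\upshape(iii)} and {\upshape(iv)} hold, whereas {\upshape(i)} and {\upshape(ii)} fail.
\end{theorem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are in~\cite{KP}. That paper also discusses the question for two classes of foliations: those that are non-generic at $x$, and those invariant under a point-pushing pseudo-Anosov map. The exceptional foliations have to be left out of the description of the horospherical limit set in~\cite[Theorem~2]{KP}; we make no use of that theorem.

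We can identify the closure of a horosphere whether or not it is dense. Cut $\dS$ along the cores of the annular components of $F$, and let $Y$ be the piece containing the puncture $x$. Let $F_Y$ be the sum of the non-annular components of $F$ that lie in $Y$.

\begin{theorem}\label{thm:closure}
Let $F\in\MF(\dS)$ be non-zero, and let $r>0$.
\begin{enumerate}[\upshape(a)]
\item If $F_Y=0$, then the image of $\Hor(F,r)$ in $\UC$ is closed and nowhere dense.
\item Otherwise, it is dense in the image of the horoball $\{\Ext(F)\le r\}$.
\item If $F$ has no annular component, then its closure consists of all points of $\UC$ lying over $\{X\in\T(S)\mid\Ext_X(\Phi(F))\le r\}$.
\end{enumerate}
\end{theorem}

The images of horospheres in $\T(S)$ were determined in~\cite{KP}. Part (c) says that, after taking the closure, nothing further is remembered in the fibre direction.

Behind these results is a description of the orbit closures of $\Pi$ in $\MF(\dS)$. Given $\mu\in\MF(S)$ and $y\in\T(\dS)$, take the quadratic differential at $\pi(y)$ with vertical foliation $\mu$, and regard it as a differential at $y$. Its vertical foliation is then an element $\lambda_\mu(y)$ of $\MF(\dS)$. We set
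\[
L(\mu):=\cl\{\lambda_\mu(y)\mid y\in\T(\dS)\}.
\]
Write $G\le G'$ if $i(G,\cdot)\le i(G',\cdot)$. An indecomposable component $G$ of a foliation on $\dS$ is said to be \emph{forgotten} if $\Phi(G)=0$.

\begin{theorem}\label{thm:orbits}
Let $F\in\MF(\dS)$ be non-zero and without annular components, and let $\mu:=\Phi(F)$. If $\mu=0$, then $\Pi F$ is dense in $\MF(\dS)$. If $\mu\neq0$, then $\mu$ has no annular component, and
\[
L(\mu)\subset\cl(\Pi F)\subset\{F'\mid\Phi(F')\ge\mu\}.
\]
The first inclusion is an equality when no component of $F$ is forgotten.
\end{theorem}

In particular, two indecomposable non-annular foliations have the same orbit closure if and only if they have the same image under $\Phi$. The orbit of an annular one is of course discrete. When $F$ has both forgotten and unforgotten components, we prove only the two inclusions. They are enough for Theorems~\ref{thm:main} and~\ref{thm:closure}.

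For the whole mapping class group, the orbit closures in $\MF$ were classified by Lindenstrauss and Mirzakhani~\cite{LM} and by Hamenst\"adt~\cite{Ham}. Choi and Kim~\cite{CK} treat convex cocompact subgroups. The group $\Pi$ behaves differently, in that its orbit closures come in strictly decreasing continuous families.

\begin{theorem}\label{thm:scaling}
Suppose that $F$ has no annular component and that $\Phi(F)$ is filling and uniquely ergodic. A foliation $F'$ with no forgotten component lies in $\cl(\Pi F)$ if and only if $\Phi(F')=t\,\Phi(F)$ for some $t\ge1$.
\end{theorem}

This resembles what Farre, Landesberg, and Minsky~\cite{FLM} found for horocycles in infinite cyclic covers of hyperbolic surfaces.

Part of Theorem~\ref{thm:main} holds for many other groups. Eberlein~\cite{Eb} related the density of a horosphere in a negatively curved manifold to the failure of the corresponding ray to be quasi-minimising; see also Dal'Bo~\cite{Dal}. Here is the counterpart for Teichm\"uller space.

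\begin{theorem}\label{thm:normal}
Let $\Gamma$ be an infinite normal subgroup of the pure mapping class group of a surface $\Sigma$, and let $R$ be a Teichm\"uller ray with vertical foliation $F$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item the image of $R$ in $\T(\Sigma)/\Gamma$ is not quasi-minimising;
\item $0\in\cl(\Gamma F)$;
\item $\Gamma F$ is dense in $\MF(\Sigma)$;
\item every horosphere centred at $F$ has dense image in $\T(\Sigma)/\Gamma$.
\end{enumerate}
\end{theorem}

This applies, for example, to the Torelli group. For the whole mapping class group it follows from the work of Farb and Masur~\cite{FM} together with~\cite{LM}.

Our method comes from Walsh~\cite{W}, who expressed the asymptotics of extremal length along an arbitrary ray in terms of the indecomposable components of its vertical foliation. His formula bounds the Busemann function of the ray by an extremal length, and so turns questions about rays into questions about orbits in $\MF$. Its dual form says that foliations which are short far along the ray must accumulate on combinations of those components, with a quadratic bound on the coefficients. By varying the modular class of the ray we can choose this quadratic form, and in this way force an orbit closure to contain a given foliation.

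We collect the results we rely on in Section~\ref{sec:background}. Section~\ref{sec:rays} deals with general subgroups and contains the proof of Theorem~\ref{thm:normal}. We study the sets $L(\mu)$ in Section~\ref{sec:lifts}, and prove Theorem~\ref{thm:orbits} in Section~\ref{sec:orbits}. Theorems~\ref{thm:closure} and~\ref{thm:main} are deduced in Section~\ref{sec:horospheres}, and Theorem~\ref{thm:scaling} is proved in Section~\ref{sec:scaling}.

\section{Background}\label{sec:background}

Let $\Sigma$ be an oriented surface of finite type whose Teichm\"uller space has positive dimension. By a \emph{curve} we mean an isotopy class of essential non-peripheral simple closed curves. The space $\MF(\Sigma)$ includes the zero foliation, and the weighted curves are dense in it. If $S$ is the thrice-punctured sphere, then $\MF(S)=\{0\}$. We write $V(q)$ and $H(q)$ for the vertical and horizontal foliations of a quadratic differential $q$. By~\cite{HM}, for each $y$ and $F$ there is a unique differential $q_{y,F}$ at $y$ with vertical foliation $F$. It depends continuously on $(y,F)$, and its area is $\Ext_y(F)$.

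Kerckhoff's formula~\cite{Ker} reads
\begin{equation}\label{eq:kerckhoff}
e^{2d(y,z)}=\sup_{G\neq0}\frac{\Ext_z(G)}{\Ext_y(G)}.
\end{equation}
We also have
\begin{equation}\label{eq:GM}
i(F,G)^2\le\Ext_y(F)\Ext_y(G).
\end{equation}
For non-zero $F$ and $G$, equality holds here exactly when $G$ is a multiple of $H(q_{y,F})$; see~\cite{GM}. Hence
\begin{equation}\label{eq:inversion}
\Ext_y(F)=\sup_{G\neq0}\frac{i(F,G)^2}{\Ext_y(G)}.
\end{equation}
It follows that $\Ext_y$ is monotone for the order $\le$. It is also continuous and proper on $\MF(\Sigma)$.

\subsection{Extremal length along rays}
Let $q$ have unit area, and let $R(q;\cdot)$ be the ray it defines, so that $\Ext_{R(q;t)}(V(q))=e^{-2t}$. Write $V(q)=\sum_jG_j$ as the sum of its indecomposable components. Each of these is either \emph{annular}, that is, a weighted curve, or an ergodic transverse measure on a minimal domain. Put $a_j:=i(G_j,H(q))>0$, and define
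\[
\E_q(F)^2:=\sum_j\frac{i(G_j,F)^2}{a_j},\qquad
\E_q^*(F):=\begin{cases}\sum_jf_j^2a_j,&\text{if }F=\sum_jf_jG_j,\\+\infty,&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Walsh~\cite{W}]\label{thm:walsh}
The following hold.
\begin{enumerate}[\upshape(a)]
\item For every $F$, the quantity $e^{-2t}\Ext_{R(q;t)}(F)$ is at least $\E_q(F)^2$, and tends to $\E_q(F)^2$ as $t\to\infty$.
\item If $F_k\to F$ and $t_k\to\infty$, then $\liminf_ke^{2t_k}\Ext_{R(q;t_k)}(F_k)\ge\E^*_q(F)$.
\item Let $G_j$ be finitely many projectively distinct, mutually non-intersecting indecomposable foliations, and let $w_j>0$. Then there are $b_j>0$ and a unit-area $q$ with $V(q)=\sum_jb_jG_j$ such that the vector $(i(G_j,H(q))/b_j)_j$ is proportional to $(w_j)_j$.
\end{enumerate}
\end{theorem}

In the numbering of the 2012 version of~\cite{W}, part (a) is Theorem~1.1 and Lemma~3.2, and part (b) is Lemma~4.14. Part (c) is the surjectivity established in the proof of Theorem~1.7 on modular equivalence.

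The Cauchy--Schwarz inequality gives $i(F,G)^2\le\E^*_q(F)\E_q(G)^2$ whenever $\E^*_q(F)$ is finite. Combining this with (a) and~\eqref{eq:inversion}, we get
\begin{equation}\label{eq:recovery}
e^{2t}\Ext_{R(q;t)}(F)\le\E_q^*(F),\qquad\text{for all }t\ge0.
\end{equation}

\subsection{Dehn twists}
Let $T_\alpha$ be the twist about a curve $\alpha$. For all foliations $G$, curves $\eta$, and integers $m$,
\begin{equation}\label{eq:twist}
\big|\,i(T_\alpha^mG,\eta)-|m|\,i(G,\alpha)\,i(\alpha,\eta)\big|\le i(G,\eta);
\end{equation}
see~\cite[Appendix~A]{FLP}. If $\alpha_1$ and $\alpha_2$ are disjoint and distinct, then by~\cite[Lemma~4.2]{Iv},
\begin{equation}\label{eq:ivanov}
i(T_{\alpha_1}^{m}T_{\alpha_2}^{-m}G,\eta)\ge(|m|-2)\sum_{j=1,2}i(G,\alpha_j)\,i(\alpha_j,\eta)-i(G,\eta).
\end{equation}

\begin{lemma}\label{lem:untwist}
Let $\gamma$ be a curve, and let $F_k$ be foliations having no annular component with core $\gamma$. There are integers $m_k$ such that $F'_k:=T_\gamma^{m_k}F_k$ has the following properties.
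\begin{enumerate}[\upshape(a)]
\item If $c_k>0$, then no limit point of $c_kF_k'$ has an annular component with core $\gamma$.
\item If $F_k\to F_0$ and $i(F_0,\gamma)=0$, then $F_k'$ converges to the foliation obtained from $F_0$ by deleting its annular component with core $\gamma$, if there is one.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Dehn--Thurston coordinates~\cite{PH} for a pants decomposition containing $\gamma$. The map $T_\gamma$ changes the twist coordinate of $\gamma$ by $i(\cdot,\gamma)$ and leaves the other coordinates alone. When $i(\cdot,\gamma)=0$, the absolute value of this twist coordinate is the weight of $\gamma$ as an annular component. So we may choose $m_k$ to make the twist coordinate of $F'_k$ at most $i(F_k,\gamma)$ in absolute value. Both statements follow.
\end{proof}

\subsection{Forgetting a puncture}
A \emph{lift} of a curve $\eta$ of $S$ is a curve of $\dS$ that becomes $\eta$ when $x$ is filled in. The group $\Pi$ permutes the lifts of each curve. It is an infinite normal subgroup of the pure mapping class group of $\dS$.

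A point $y$ of $\T(\dS)$ is a point $X$ of $\T(S)$ together with a marked point. More precisely, $\pi^{-1}(X)$ is the universal cover of the Riemann surface $X$, and $\Pi$ acts on it as the deck group~\cite{Bers}.

\begin{theorem}[Kahn--Park~{\cite[Theorem~1]{KP}}]\label{thm:KP}
For each $F\in\MF(\dS)$ there is $\Phi(F)\in\MF(S)$ such that, for every curve $\eta$ of $S$,
\begin{equation}\label{eq:Phi}
i(\Phi(F),\eta)=\inf\{i(F,\dot\eta)\mid\dot\eta\text{ is a lift of }\eta\}.
\end{equation}
Moreover, for every $X\in\T(S)$,
\begin{equation}\label{eq:fibre}
\Ext_X(\Phi(F))=\inf\{\Ext_y(F)\mid\pi(y)=X\}.
\end{equation}
\end{theorem}

By~\eqref{eq:Phi}, the map $\Phi$ is monotone and $\Pi$-invariant. It satisfies $\Phi(T_{\dot\eta}F)=T_\eta\Phi(F)$ whenever $\dot\eta$ is a lift of $\eta$. Also, the set $\{F\mid\Phi(F)\ge\mu\}$ is closed for every $\mu$.

\section{Quasi-minimising rays}\label{sec:rays}

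In this section, $\Gamma$ is a subgroup of the mapping class group of $\Sigma$. The conclusions of our theorems are unaffected by scaling $F$, so we always take rays to have the form $R=R(q;\cdot)$ with $q$ of unit area and $F=V(q)$.

\begin{lemma}\label{lem:busemann}
There is a constant $C$, depending only on $q$, such that
\[
\lim_{t\to\infty}\big(d(y,R(t))-t\big)\le\tfrac12\log\big(C\Ext_y(F)\big),\qquad\text{for all }y\in\T(\Sigma).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:kerckhoff}, the functions $e^{-2t}\Ext_{R(t)}$ are non-increasing in $t$. By Theorem~\ref{thm:walsh}(a) they converge to the continuous function $\E_q^2$. Dini's theorem shows that the convergence is uniform on the compact set $\{\Ext_y=1\}$. So $e^{2d(y,R(t))-2t}$ tends to the supremum of $\E_q^2$ on this set. With $C:=\max_j1/a_j$, we have $\E_q^2\le C\,i(F,\cdot)^2$. Now apply~\eqref{eq:inversion}.
\end{proof}

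\begin{proposition}\label{prop:quasi}
The image of $R$ in $\T(\Sigma)/\Gamma$ is quasi-minimising if and only if $0\notin\cl(\Gamma F)$.
\end{proposition}
\begin{proof}
Let $o:=R(0)$. For $h\in\Gamma$ we have $\Ext_{hR(t)}(hF)=e^{-2t}$. Using~\eqref{eq:kerckhoff} for the first inequality and Lemma~\ref{lem:busemann} at $y=h^{-1}o$ for the second, we obtain
\[
\tfrac12\log\Ext_o(hF)\le\inf_{t\ge0}\big(d(o,hR(t))-t\big)\le\tfrac12\log\big(C\Ext_o(hF)\big).
\]
Take the infimum over $h$.
\end{proof}

\begin{lemma}\label{lem:values}
A point $y$ lies in the closure of $\Gamma\Hor(F,r)$ if and only if $\Ext_y$ takes the value $r$ on $\cl(\Gamma F)$.
\end{lemma}
\begin{proof}
The distance from $y$ to $\Hor(G,r)$ is $\frac12|\log(\Ext_y(G)/r)|$. Indeed, \eqref{eq:kerckhoff} gives this as a lower bound, and it is attained along the geodesic through $y$ with vertical foliation $G$. Since $h\Hor(F,r)=\Hor(hF,r)$, the point $y$ lies in the closure exactly when $r\in\cl\Ext_y(\Gamma F)$. As $\Ext_y$ is continuous and proper, this set equals $\Ext_y(\cl(\Gamma F))$.
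\end{proof}

The idea of expanding a short vector to produce a dense orbit goes back to the negatively curved case~\cite{Eb,Dal}. There one needs a non-arithmetic length spectrum. For normal subgroups, commutators with Dehn twists serve instead.

\begin{lemma}\label{lem:dense}
Let $\Gamma$ be an infinite normal subgroup of the pure mapping class group, and let $F\neq0$. If $0\in\cl(\Gamma F)$, then $\Gamma F$ is dense.
\end{lemma}
\begin{proof}
The group $\Gamma$ contains a pseudo-Anosov element $h$; see~\cite[Chapter~7]{Iv}. Choose $F_k\in\Gamma F$ and positive $\epsilon_k\to0$ such that $F_k/\epsilon_k$ converges to some $F_\infty\neq0$. The set
\[
U:=\{G\mid i(G,hG)>0\text{ and }i(F_\infty,hG)>0\}
\]
is an open cone. It contains all filling uniquely ergodic foliations outside of at most three projective classes, and so it is dense. It therefore suffices to show that $s\alpha\in\cl(\Gamma F)$ for every curve $\alpha\in U$ and every $s>0$.

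Let $\beta:=h\alpha$. Then $T_\alpha^mT_\beta^{-m}=(T_\alpha^mhT_\alpha^{-m})h^{-1}$ lies in $\Gamma$. Two applications of~\eqref{eq:twist} show that, for each curve $\eta$ and all $m\ge1$,
\[
i(T_\alpha^mT_\beta^{-m}F_k,\eta)=m^2\,i(F_k,\beta)\,i(\alpha,\beta)\,i(\alpha,\eta)+O(m\epsilon_k),
\]
where the implied constant is independent of $m$ and $k$. Since $i(F_k,\beta)/\epsilon_k$ has a positive limit, we may choose integers $m_k$, comparable to $\epsilon_k^{-1/2}$, with $m_k^2\,i(F_k,\beta)\,i(\alpha,\beta)\to s$. Then $m_k\epsilon_k\to0$, and so $T_\alpha^{m_k}T_\beta^{-m_k}F_k$ converges to $s\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Proposition~\ref{prop:quasi} shows that (i) and (ii) are equivalent, and Lemma~\ref{lem:dense} that (ii) implies (iii). By Lemma~\ref{lem:values}, (iii) implies (iv). If (iv) holds, then by the same lemma $\Ext_y$ takes arbitrarily small values on $\cl(\Gamma F)$, which gives (ii).
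\end{proof}

\section{Lifts of foliations}\label{sec:lifts}

We now return to $S$ and $\dS$. The foliation $\lambda_\mu(y)$ is continuous in $(\mu,y)$, and satisfies
\[
\lambda_\mu(hy)=h\lambda_\mu(y)\ \text{ for }h\in\Pi,\qquad
\Phi(\lambda_\mu(y))=\mu,\qquad
\Ext_y(\lambda_\mu(y))=\Ext_{\pi(y)}(\mu).
\]
So $L(\mu)$ is connected and $\Pi$-invariant. It is unbounded when $\mu\neq0$, because $\Pi$ contains pseudo-Anosov elements.

Suppose that the curve $\omega$ bounds a disk containing $x$ and exactly one other puncture $z$. Collapsing this disk to a puncture identifies $\MF(S)$ with the set of foliations on $\dS$ that do not intersect $\omega$ and have no annular component with core $\omega$. We write $\mu^\omega$ for the foliation corresponding to $\mu$. If the marked point of $y$ is joined to $z$ by a vertical segment of $q_{\pi(y),\mu}$, and $\omega$ encloses this segment, then $\lambda_\mu(y)=\mu^\omega$. There is at least one vertical prong at $z$, so for $\mu\neq0$ such points $y$ exist in every fibre. In particular, $\Phi(\mu^\omega)=\mu$.

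\begin{lemma}\label{lem:minimiser}
Let $\mu\neq0$ and $y\in\T(\dS)$. Then $\lambda_\mu(y)$ is the unique minimiser of $\Ext_y$ on the set $\{F\mid\Phi(F)\ge\mu\}$.
\end{lemma}
\begin{proof}
We first observe that
\begin{equation}\label{eq:pairing}
i(F,\lambda_\nu(y))\ge i(\Phi(F),\nu),\qquad\text{for all }F\in\MF(\dS)\text{ and }\nu\in\MF(S).
\end{equation}
If $\nu$ is a weighted curve, then $\lambda_\nu(y)$ consists of one or two lifts of this curve, with the same total weight, and so~\eqref{eq:pairing} follows from~\eqref{eq:Phi}. The general case follows by continuity in $\nu$.

Let $q:=q_{\pi(y),\mu}$, let $A$ be its area, and let $\nu\in\MF(S)$ be its horizontal foliation. Regarded as a differential at $y$, it has vertical foliation $\lambda_\mu(y)$ and horizontal foliation $\lambda_\nu(y)$, and both have extremal length $A$. If $\Phi(F)\ge\mu$, then
\[
A=i(\mu,\nu)\le i(\Phi(F),\nu)\le i(F,\lambda_\nu(y))\le\big(A\Ext_y(F)\big)^{1/2}.
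\]
Hence $\Ext_y(F)\ge A$. If equality holds, then the equality case of~\eqref{eq:GM} shows that $F$ is a multiple of $\lambda_\mu(y)$, and the multiple must be $1$.
\end{proof}

The next lemma is where the dual asymptotic formula is used. The first step is a standard device from convex optimisation, namely approximating a minimal point of a convex set by minimisers of strictly convex functions.

\begin{lemma}\label{lem:below}
Let $\mu\neq0$, and let $F=\sum_{j=1}^JG_j$ be a foliation on $\dS$, written in terms of its indecomposable components. If $\Phi(F)\ge\mu$, then $L(\mu)$ contains a foliation $\sum_jc_jG_j$ with $0\le c_j\le1$ for all $j$.
\end{lemma}
\begin{proof}
For $f\in[0,\infty)^J$, write $F_f:=\sum_jf_jG_j$, and let
\[
Q:=\{f\in[0,\infty)^J\mid\Phi(F_f)\ge\mu\}.
\]
By~\eqref{eq:Phi}, this set is defined by the linear inequalities $\sum_jf_j\,i(G_j,\dot\eta)\ge i(\mu,\eta)$, one for each lift $\dot\eta$ of each curve $\eta$. So it is closed and convex. It contains $(1,\dots,1)$ but not $0$.

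Fix an integer $M\ge2$, and let $c$ minimise $\sum_jc_j^M$ over $Q$. Then $c_j\le J^{1/M}$ for all $j$, and convexity gives
\begin{equation}\label{eq:firstorder}
\sum_jc_j^{M-1}(f_j-c_j)\ge0,\qquad\text{for all }f\in Q.
\end{equation}
We claim that $F_c\in L(\mu)$. The lemma will follow on letting $M$ tend to infinity.

Let $I:=\{j\mid c_j>0\}$. By Theorem~\ref{thm:walsh}(c), there is a unit-area differential $q$ on $\dS$ with $V(q)=\sum_{j\in I}b_jG_j$ and $i(G_j,H(q))/b_j=\kappa\,c_j^{M-2}$ for $j\in I$, where $\kappa>0$. The function $\E^*_q$ is finite only on the foliations $F_f$ with $f$ supported on $I$, and for these
\[
\E_q^*(F_f)=\sum_{j\in I}\frac{f_j^2}{b_j^2}\,i(b_jG_j,H(q))=\kappa\sum_{j\in I}c_j^{M-2}f_j^2.
\]
Put $y_t:=R(q;t)$ and $\lambda_t:=\lambda_\mu(y_t)$. Since $\Phi(F_c)\ge\mu$, Lemma~\ref{lem:minimiser} and~\eqref{eq:recovery} give
\[
e^{2t}\Ext_{y_t}(\lambda_t)\le e^{2t}\Ext_{y_t}(F_c)\le\E^*_q(F_c).
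\]
By~\eqref{eq:kerckhoff}, the left-hand side is at least $\Ext_{y_0}(\lambda_t)$. So the $\lambda_t$ are bounded, and have a limit point in $L(\mu)$ as $t\to\infty$. By Theorem~\ref{thm:walsh}(b), this limit point is $F_f$ for some $f$ supported on $I$ that satisfies
\[
\sum_{j\in I}c_j^{M-2}f_j^2\le\sum_{j\in I}c_j^M.
\]
Also $f\in Q$, because $\{\Phi\ge\mu\}$ is closed. Using~\eqref{eq:firstorder}, we get
\[
\sum_{j\in I}c_j^{M-2}(f_j-c_j)^2\le2\sum_{j\in I}c_j^M-2\sum_{j\in I}c_j^{M-1}f_j\le0.
\]
Therefore $f=c$, and the claim is proved.
\end{proof}

\begin{corollary}\label{cor:reduced}
If $F\neq0$ has no forgotten component, then $F\in L(\Phi(F))$.
\end{corollary}
\begin{proof}
By monotonicity, $\mu:=\Phi(F)$ is non-zero. Let $F':=\sum_jc_jG_j\in L(\mu)$ be given by Lemma~\ref{lem:below}; then $\Phi(F')\ge\mu$. From~\eqref{eq:Phi} we see that, for each $j$,
\[
i(\mu,\cdot)\ge i(\Phi(F'),\cdot)+(1-c_j)\,i(\Phi(G_j),\cdot).
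\]
Since $\Phi(G_j)\neq0$, this forces $c_j=1$.
\end{proof}

\section{Orbit closures}\label{sec:orbits}

Throughout this section, $F\in\MF(\dS)$ is non-zero and has no annular component. We write $\mu:=\Phi(F)$ and $K:=\cl(\Pi F)$. Observe that
\begin{equation}\label{eq:upper}
K\subset\{F'\mid\Phi(F')\ge\mu\},
\end{equation}
since the right-hand side is closed and $\Pi$-invariant.

Kahn and Park construct $\Phi(F)$ from a limit of point-pushed copies of $F$, and the following lemma is a version of this. We derive the form we need from~\eqref{eq:fibre}.

\begin{lemma}\label{lem:onelift}
For every $X\in\T(S)$, there is $y\in\pi^{-1}(X)$ with $\lambda_\mu(y)\in K$. In particular, $0\in K$ if $\mu=0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:fibre}, there are $y_k\in\pi^{-1}(X)$ and $F_k\in\Pi F$ such that $\Ext_{y_k}(F_k)$ tends to $\Ext_X(\mu)$. We are free to apply an element of $\Pi$ to each pair $(y_k,F_k)$. After passing to a subsequence, the marked points of the $y_k$ either converge in $X$ or tend to a puncture $z$.

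In the first case, we may assume that $y_k$ converges to some $y$. Then $F_k$ is bounded, and has a limit point $F_0\in K$ with $\Ext_y(F_0)=\Ext_X(\mu)$. If $\mu=0$, then $F_0=0$. Otherwise, \eqref{eq:upper} and Lemma~\ref{lem:minimiser} give $F_0=\lambda_\mu(y)$.

In the second case, we may assume that a single curve $\omega$ of $\dS$ is represented, on every $y_k$, by the boundary of a small disk about $z$ containing the marked point. Then $\Ext_{y_k}(\omega)\to0$. For a curve $\eta$ of $S$, consider its lift $\eta^\omega$. Any annulus in $X$ with core $\eta$ can be shrunk slightly so as to miss a neighbourhood of $z$, and so $\limsup_k\Ext_{y_k}(\eta^\omega)\le\Ext_X(\eta)$. From~\eqref{eq:GM} we obtain
\begin{equation}\label{eq:cusp}
i(F_k,\omega)\to0\qquad\text{and}\qquad
\limsup_ki(F_k,\eta^\omega)^2\le\Ext_X(\mu)\Ext_X(\eta).
\end{equation}
The twist $T_\omega$ lies in $\Pi$, and fixes $\omega$ and each $\eta^\omega$. So we may replace $F_k$ by the foliation $F'_k$ of Lemma~\ref{lem:untwist}, with $\gamma=\omega$, without affecting~\eqref{eq:cusp}.

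The sequence $F_k$ is now bounded. For otherwise we could rescale a subsequence, by factors tending to zero, to get a non-zero limit. By~\eqref{eq:cusp} and Lemma~\ref{lem:untwist}(a), this limit would be $\nu^\omega$ for some $\nu$ having zero intersection with every curve of $S$, which is absurd.

For the same reasons, $F_k$ has a limit point of the form $\nu^\omega\in K$, and $\Ext_X(\nu)\le\Ext_X(\mu)$ by~\eqref{eq:inversion}. If $\mu=0$, then $\nu=0$. Otherwise $\nu\ge\mu$ by~\eqref{eq:upper}, and $\nu^\omega=\lambda_\nu(y)$ for a suitable $y\in\pi^{-1}(X)$. Since $\Ext_y(\nu^\omega)=\Ext_X(\nu)\le\Ext_X(\mu)$, Lemma~\ref{lem:minimiser} gives $\nu^\omega=\lambda_\mu(y)$.
\end{proof}

\begin{lemma}\label{lem:noannulus}
The foliation $\mu$ has no annular component.
\end{lemma}
\begin{proof}
Suppose that it has one, with core $\gamma$. By Lemma~\ref{lem:onelift}, there are $F_k\in\Pi F$ converging to some $\lambda_\mu(y)$. This limit has an annular component whose core $\dot\gamma$ is a lift of $\gamma$. Let $F_0$ be the result of deleting that component. By Lemma~\ref{lem:untwist}(b), there are integers $m_k$ with $T_{\dot\gamma}^{m_k}F_k\to F_0$. Now $T_\gamma$ fixes $\mu$, so
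\[
\Phi(T_{\dot\gamma}^{m_k}F_k)=T_\gamma^{m_k}\mu=\mu,
\]
and therefore $\Phi(F_0)\ge\mu$. But $F_0\le\lambda_\mu(y)$ and $F_0\neq\lambda_\mu(y)$. This contradicts the uniqueness in Lemma~\ref{lem:minimiser}.
\end{proof}

\begin{lemma}\label{lem:alllifts}
If $\mu\neq0$, then $L(\mu)\subset K$.
\end{lemma}
\begin{proof}
Fix $X\in\T(S)$, and give it the flat structure of $q_{X,\mu}$. Let $Z\subset X$ be the set of marked points of those $y\in\pi^{-1}(X)$ for which $\lambda_\mu(y)\in K$. Since $K$ is $\Pi$-invariant, this condition on $y$ depends only on its marked point. The set $Z$ is closed, and it is non-empty by Lemma~\ref{lem:onelift}. We must show that $Z=X$.

Sliding the marked point along a vertical segment does not change $\lambda_\mu(y)$. By continuity, this remains true when the segment ends at a zero of the differential. Moreover, all the vertical prongs at a puncture $z$ give foliations in the same $\Pi$-orbit, namely that of $\mu^\omega$ with $\omega$ enclosing $x$ and $z$.

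Count the punctures as singularities, and let the \emph{critical graph} be the union of the singularities and the vertical saddle connections. For each connected component $B$ of this graph, let $B^+\subset X$ be the union of its zeros and of all vertical leaves issuing from its vertices. By the previous paragraph, $B^+$ is either contained in $Z$ or disjoint from it.

By Lemma~\ref{lem:noannulus}, each component $D$ of the complement of the critical graph is a minimal domain. Every infinite half-leaf in $D$ is dense in $D$, so $D$ too is either contained in $Z$ or disjoint from it.

Suppose that $B$ meets the closure of $D$. Then some infinite leaf issues from $B$ into $D$. Indeed, otherwise a boundary component of $D$ would have all of its interior angles equal to $\pi$, and the leaves near it would be closed. Thus $B^+$ meets $D$, and so one of them is contained in $Z$ if and only if the other is. Since the surface is connected, $Z=X$.
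\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
If $\mu=0$, then $0\in K$ by Lemma~\ref{lem:onelift}, and $\Pi F$ is dense by Lemma~\ref{lem:dense}. If $\mu\neq0$, then we have Lemma~\ref{lem:noannulus}, and the two inclusions are Lemma~\ref{lem:alllifts} and~\eqref{eq:upper}. If no component of $F$ is forgotten, then $F\in L(\mu)$ by Corollary~\ref{cor:reduced}. As $L(\mu)$ is closed and $\Pi$-invariant, we then have $K\subset L(\mu)$.
\end{proof}

\begin{corollary}\label{cor:connected}
There is a connected unbounded set $N\subset K$ such that each element of $K$ can be turned into an element of $N$ by multiplying its indecomposable components by numbers in $[0,1]$.
\end{corollary}
\begin{proof}
If $\mu=0$, take $N:=\MF(\dS)$. Otherwise take $N:=L(\mu)$, and apply Lemma~\ref{lem:below}.
\end{proof}

\section{The closure of a horosphere}\label{sec:horospheres}

We now allow $F$ to have annular components.

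\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $A$ be the sum of the annular components of $F$, and write $F=F^c+F_Y$. Regard $Y$ as a punctured surface, and let $\Pi_Y$ be the group obtained by pushing $x$ along loops in $Y\cup\{x\}$. This is the stabiliser of $A$ in $\Pi$; see~\cite{KLS}. (When $Y$ is a disk with two punctures, the stabiliser is generated by the twist about its boundary.) The group $\Pi_Y$ fixes $F^c$.

A bounded subset of $\MF(\dS)$ contains only finitely many translates of $A$. So any bounded sequence in $\Pi F$ has a subsequence of the form $h(F^c+u_kF_Y)$, with $h\in\Pi$ fixed and $u_k\in\Pi_Y$. It follows that
\begin{equation}\label{eq:reduction}
K:=\cl(\Pi F)=\bigcup_{h\in\Pi}h(F^c+K_Y),
\end{equation}
where $K_Y$ is the closure of $\Pi_YF_Y$ in $\MF(Y)$.

Suppose that $F_Y=0$. Then bounded subsets of $\Pi F$ are finite, and so the horospheres $\Hor(G,r)$ with $G\in\Pi F$ form a locally finite family. Each of them is closed and nowhere dense. This proves (a).

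Suppose that $F_Y\neq0$. Then $Y\cup\{x\}$ has negative Euler characteristic, and we may apply Corollary~\ref{cor:connected} to $Y$ in place of $\dS$. Let $N\subset K_Y$ be the set it provides. Fix $y\in\T(\dS)$, and let $\psi(y)$ be the minimum of $\Ext_y$ on $K$. By~\eqref{eq:reduction} and the monotonicity of extremal length, this minimum is attained on $h(F^c+N)$ for some $h\in\Pi$. The latter set is connected and unbounded, and so
\[
\Ext_y(K)=[\psi(y),\infty).
\]
By Lemma~\ref{lem:values}, the closure of $\Pi\Hor(F,r)$ is $\{y\mid\psi(y)\le r\}$. This set contains all the translates of the horoball, which proves (b).

Finally, if $F$ has no annular component, then Theorem~\ref{thm:orbits} and Lemma~\ref{lem:minimiser} show that $\psi(y)=\Ext_{\pi(y)}(\Phi(F))$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu:=\Phi(F)$. Suppose first that $\mu\neq0$. By~\eqref{eq:fibre}, we have $\Ext_{\pi(R(t))}(\mu)\le e^{-2t}$, and so (ii) follows from~\eqref{eq:kerckhoff}. The map $\UC\to\T(S)$ does not increase distances, so (iii) holds as well. Again by~\eqref{eq:fibre}, the image of $\Hor(F,r)$ lies over the proper closed subset $\{\Ext(\mu)\le r\}$ of $\T(S)$. This gives (iv).

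Now suppose that $\mu=0$. For every $y$ in the fibre through $R(0)$, Lemma~\ref{lem:busemann} gives
\[
\limsup_{t\to\infty}\big(d(\pi R(0),\pi R(t))-t\big)\le\tfrac12\log\big(C\Ext_y(F)\big).
\]
By~\eqref{eq:fibre}, the right-hand side is not bounded below as $y$ varies. So (ii) fails.

If, in addition, $F$ has no annular component, then $\Pi F$ is dense by Theorem~\ref{thm:orbits}. Hence (iii) and (iv) fail, by Theorem~\ref{thm:normal}.

If $\mu=0$ and $F$ has an annular component, then its core $\omega$ cannot be a lift of a curve of $S$, by the monotonicity of $\Phi$. So $\omega$ bounds a disk containing $x$ and one other puncture, and $F=b\,\omega+\nu^\omega$ for some $b>0$ and $\nu\in\MF(S)$. Since $\nu=\Phi(\nu^\omega)\le\mu=0$, the foliation $F$ is exceptional.

Conversely, an exceptional $F$ has $\Phi(F)=0$, since every curve of $S$ has a lift disjoint from it. So (i) and (ii) fail. Its orbit is closed and does not contain $0$, so (iii) holds by Proposition~\ref{prop:quasi}, and (iv) holds by Theorem~\ref{thm:closure}(a).
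\end{proof}

\section{Scaling an orbit closure}\label{sec:scaling}

We will use the theorem of Smillie and Vorobets~\cite{Vor} that a unit-area translation surface has a closed regular geodesic whose length is bounded in terms of the topology of the surface and the number of its marked points. It extends to quadratic differentials by passing to the orientation double cover.

\begin{lemma}\label{lem:scaling}
If $\mu\in\MF(S)$ is filling and uniquely ergodic, then $L(t\mu)\subset L(\mu)$ for all $t>1$.
\end{lemma}
\begin{proof}
Choose $X$ with $\Ext_X(\mu)=1$, and let $q:=q_{X,\mu}$. Choose $y\in\pi^{-1}(X)$ whose marked point $p$ is on no critical vertical leaf. Then $\lambda:=\lambda_\mu(y)$ is filling and uniquely ergodic on $\dS$. It suffices to show that $t\lambda\in L(\mu)$. For then $L(\mu)$ contains $\cl(\Pi\,t\lambda)$, which contains $L(t\mu)$ by Theorem~\ref{thm:orbits}.

Apply the Smillie--Vorobets theorem at $R(q;k)$, for $k=1,2,\dots$. We obtain closed regular geodesics $\zeta_k$ of $q$ such that $w_k:=i(\zeta_k,V(q))$ and $l_k:=i(\zeta_k,H(q))$ satisfy
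\[
0<w_k\le Ce^{-k}\qquad\text{and}\qquad l_k\le Ce^{k}.
\]
Only finitely many cylinders have bounded circumference, so $l_k\to\infty$, and the direction of $\zeta_k$ tends to the vertical.

Since $\mu$ fills, the critical graph is a forest with at most one puncture in each tree. So every $\zeta_k$ leaves a fixed neighbourhood of this graph. A subsequence of the $\zeta_k$ therefore accumulates on an infinite vertical half-leaf, which is dense. Thus we may assume that there are $y_k\in\pi^{-1}(X)$ converging to $y$ whose marked points lie on $\zeta_k$.

Let $\zeta_k^+$ and $\zeta_k^-$ be the curves of $\dS$ that run parallel to $\zeta_k$ on the two sides of the marked point of $y_k$. Their intersection numbers with the vertical and horizontal foliations of $q$ at $y_k$ are $w_k$ and $l_k$. Since $\lambda$ is uniquely ergodic and $q$ has unit area, it follows that
\begin{equation}\label{eq:equidistribute}
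\zeta_k^\pm/l_k\to\lambda.
\end{equation}

Put $m_k:=2+\lceil t/(w_kl_k)\rceil$, so that $m_kw_kl_k$ is bounded. Moving the marked point $m_k$ times around $\zeta_k$ gives a path $y_k(s)$ in $\pi^{-1}(X)$, where $0\le s\le m_k$. Write $\lambda_k(s):=\lambda_\mu(y_k(s))$.

Let $\eta$ be a curve of $\dS$. By perturbing its flat geodesic representative on $y_k$, we may represent it by a curve that has transverse measure as close as we like to $i(\lambda_k(0),\eta)$, and that crosses $\zeta_k$ at most $i(\zeta_k^+,\eta)+i(\zeta_k^-,\eta)$ times. As the marked point moves, each strand crossing $\zeta_k$ is dragged at most $m_k$ times around $\zeta_k$ and back again. Hence, for all $s$,
\[
i(\lambda_k(s),\eta)\le i(\lambda_k(0),\eta)+2m_kw_k\big(i(\zeta_k^+,\eta)+i(\zeta_k^-,\eta)\big).
\]
Together with~\eqref{eq:equidistribute}, this shows that every sequence $\lambda_k(s_k)$ is bounded, and that each of its limit points $G$ satisfies $G\le C'\lambda$ for a constant $C'$. Then $i(G,\lambda)=0$, and so $G$ is a multiple of $\lambda$.

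Now fix $\eta$. At the start of the path, $i(\lambda_k(0),\eta)\to i(\lambda,\eta)>0$. The foliation $\lambda_k(m_k)$ is obtained from $\lambda_k(0)$ by twisting $m_k$ times about $\zeta_k^+$ and $\zeta_k^-$ in opposite directions. So~\eqref{eq:ivanov} and~\eqref{eq:equidistribute} give
\[
\liminf_ki(\lambda_k(m_k),\eta)\ge(2t-1)\,i(\lambda,\eta)>t\,i(\lambda,\eta).
\]
For large $k$, the intermediate value theorem provides $s_k$ with $i(\lambda_k(s_k),\eta)=t\,i(\lambda,\eta)$. The foliations $\lambda_k(s_k)\in L(\mu)$ then converge to $t\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Let $\mu:=\Phi(F)$. If $F'\in\cl(\Pi F)$, then $\Phi(F')\ge\mu$ by Theorem~\ref{thm:orbits}. Hence
\[
i(\mu,\Phi(F'))\le i(\Phi(F'),\Phi(F'))=0.
\]
So $\Phi(F')=t\mu$ for some $t$, and necessarily $t\ge1$.

Conversely, suppose that $\Phi(F')=t\mu$ with $t\ge1$, and that $F'$ has no forgotten component. By Corollary~\ref{cor:reduced}, Lemma~\ref{lem:scaling}, and Theorem~\ref{thm:orbits},
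\[
F'\in L(t\mu)\subset L(\mu)\subset\cl(\Pi F).\qedhere
\]
\end{proof}

\end{document}
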